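\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\score}{\mathrm{score}}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\wCC}{w_{\mathrm{CC}}}
\newcommand{\wA}{w_{\mathrm{A}}}

\title{Upper Quota from One Inequality:\\
A Short Proof of the Characterization of Adams-AV}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\emph{Justified upper quota} (JUQ) is an axiom that limits overrepresentation
in approval-based multi-winner voting. Baychkov, Lackner, Maly, Nardi, and
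Peters proved that a composite Thiele rule satisfies it exactly when it refines
\emph{Adams-AV}, and that upper quota on apportionment instances already forces
this conclusion. We give a short, self-contained proof of their full result.

Necessity follows from one inequality, obtained by moving one seat in one
family of instances. This replaces five constructions and an induction.
Sufficiency follows from comparing two marginal contributions with $n/k$,
with no analysis of how the groups of voters involved overlap.
\end{abstract}

\section{Introduction}

Suppose that $n$ voters elect a committee of $k$ members, and that each voter
reports which candidates she approves. A proportional outcome should give a
group of like-minded voters neither too few nor too many representatives. The
first demand has been studied at length~\citep{LaSk23}. Among \emph{Thiele
rules}, which maximize a sum of voter scores, it singles out Proportional
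Approval Voting (PAV)~\citep{ABC17,BLS18}.

The second demand is classical in \emph{apportionment}, where each voter
supports one party. There it is called \emph{upper quota}, and Adams' method is
the one divisor method that meets it~\citep{BaYo01}. \citet{BLMNP26} carried
this picture over to arbitrary approval ballots. They defined the axiom
\emph{justified upper quota} (JUQ), the class of \emph{composite Thiele rules},
which apply several Thiele rules in succession, and a member of this class
called \emph{Adams-AV}. Their main result (Theorems~5 and~6 of their paper) is
that all refinements of Adams-AV satisfy JUQ, while every other composite
Thiele rule fails upper quota already in apportionment.

As they point out, the classical theorem does not give the second statement,
because a composite rule may have many stages and weights equal to zero. Their
proof, the only one we know of, therefore determines the weights directly. It
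uses five constructions: one to identify the first stage, one to show that a
second stage exists, one to show that its weights are positive, and one each to
bound these weights from below and from above. The last two require an analysis
of the optimal seat allocations, and the last also requires an induction.

We simplify both directions of the result:
\begin{itemize}
\item For necessity, we derive one strict lexicographic inequality between any
two positions of the weights (Lemma~\ref{lem:key}). It covers all stages at
once, and its proof does not determine an optimal allocation. Since the two
positions are arbitrary, exchanging them turns the lower bound into the upper
bound. No induction and no separate positivity argument remain.

\item For sufficiency, we use the same exchange of candidates as
\citeauthor{BLMNP26}, but measure satisfaction \emph{after} the outgoing
candidate has been removed. Their proof sets aside the voters who approve both
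candidates, shows that some gaining voter is left, and determines the sign of a
correction term for the overlap. All three steps disappear.
\end{itemize}

The basic tools are not ours. Comparing marginal scores with $n/k$ is how
\citet{ABC17} proved that PAV satisfies extended justified representation.
Related comparisons appear in Section~5 of \citet{BLMNP26}, and in the work of
\citet{Bay26} on upper quota for a variant of PAV with variable committee size.
Testing weights by setting one group against many equal groups is the method of
the original proof, and of the earlier characterizations of
PAV~\citep{ABC17,BLS18}. Composing scoring rules lexicographically goes back to
\citet{Youn75}. What we add is the particular family of instances, the single
inequality it yields, and the shorter accounting for the exchange. Our proofs
rely on no outside result.

\section{Model and Voting Rules}

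We first recall the definitions of \citet{BLMNP26} that we need.

\subsection{Approval Elections and Apportionment}

An \emph{instance} consists of voters $N=\{1,\dots,n\}$, a finite set $C$ of
candidates, a ballot $A_i\subseteq C$ for each $i\in N$, and a target size $k$
with $1\le k\le|C|$. The set $N(c)=\{i\in N\colon c\in A_i\}$ of
\emph{supporters} of $c$ is assumed to be non-empty for every $c\in C$. The
\emph{quota} of $N'\subseteq N$ is $q(N')=k|N'|/n$, and $q_c$ abbreviates
$q(N(c))$. A \emph{committee} is a set $W$ of at most $k$ candidates. It
\emph{covers} voter $i$ if $A_i\cap W\neq\emptyset$.

A \emph{rule} assigns a non-empty set of winning committees to every
instance.\footnote{As in the original proof, the numbers of voters, candidates,
and seats may be arbitrarily large.} A rule $F$ \emph{refines} a rule $G$ if, in
every instance, each winner of $F$ is a winner of $G$.

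In an \emph{apportionment instance}, the voters are partitioned into
\emph{parties}. Each party has $k$ candidates of its own, and its voters approve
exactly these. We write $a_\ell$ for the number of \emph{seats} of party
$P_\ell$, that is, the number of its candidates in the committee at hand.

\begin{definition}
A committee in an apportionment instance satisfies \emph{apportionment upper
quota} if $a_\ell\le\ceil{q(P_\ell)}$ for every party $P_\ell$.
\end{definition}

A rule satisfies an axiom if all its winners do, in all instances to which the
axiom applies.

\subsection{Composite Thiele Rules}

A \emph{weight function} is a real sequence $1=w(1)\ge w(2)\ge\dots\ge0$. It
gives a committee $W$ the score
\[
  \score_w(W)=\sum_{i\in N}\ \sum_{s=1}^{|A_i\cap W|}w(s).
\]

\begin{definition}
Let $\bw=(w_1,w_2,\dots)$ be a non-empty, finite or infinite sequence of weight
functions. The \emph{composite Thiele rule} $F_{\bw}$ starts from all committees
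of size $k$. In stage $j$, it keeps those remaining committees whose
$w_j$-score is highest. The winners are the committees that survive every
stage. A rule with one stage is called \emph{simple}.
\end{definition}

\begin{definition}
\emph{Adams-AV} has two stages, with weight functions
\[
  \wCC=(1,0,0,\dots)
  \qquad\text{and}\qquad
  \wA=(1,1,\tfrac12,\tfrac13,\dots).
\]
\end{definition}

Thus its first stage, the Chamberlin--Courant rule, maximizes the number of
covered voters, and its second stage has $\wA(s+1)=1/s$ for all $s\ge1$.

It is convenient to treat all stages together. Write
$\bw(s)=(w_1(s),w_2(s),\dots)$, and call
$(\score_{w_1}(W),\score_{w_2}(W),\dots)$ the \emph{score vector} of $W$. We
order vectors lexicographically: $x\succ y$ if $x\ne y$ and $x$ is larger in the
first coordinate where they differ. This is a total order, also for infinite
vectors, and it is preserved by adding a vector and by multiplying with a
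positive number. By definition, the winners of $F_{\bw}$ are exactly the
committees of size $k$ with the largest score vector. Since each $w_j$ is
non-increasing, we have $\bw(1)\succeq\bw(2)\succeq\cdots$.

\section{Upper Quota and Adams-AV}

In this section, we state the axiom, relate it to apportionment, and prove the
two directions of the characterization.

\subsection{Justified Upper Quota}

JUQ forbids keeping a candidate whose supporters all exceed their upper quota
when the seat could go to a group that would stay within its own.

\begin{definition}[\citealp{BLMNP26}]\label{def:juq}
A committee $W$ \emph{violates JUQ} if there are $c\in W$, $d\in C\setminus W$,
and a non-empty $N'\subseteq N(d)$ such that
\begin{align*}
  |A_i\cap W|&>\ceil{q_c} &&\text{for all }i\in N(c),\text{ and}\\
  |A_i\cap((W\setminus\{c\})\cup\{d\})|&\le\ceil{q(N')} &&\text{for all }i\in N'.
\end{align*}
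Otherwise, $W$ \emph{satisfies JUQ}.
\end{definition}

The next fact and its proof are due to \citeauthor{BLMNP26}; we include them
for completeness.

\begin{proposition}\label{prop:app}
In an apportionment instance, a committee satisfies JUQ if and only if it
satisfies apportionment upper quota.
\end{proposition}

\begin{proof}
In a JUQ violation, the party of $c$ exceeds its upper quota. Conversely, let
$a_\ell>\ceil{q(P_\ell)}$. The quotas sum to $k$ and the seats to at most $k$,
so another party $P_h$ has $a_h<q(P_h)\le k$. Then $P_h$ has an unelected
candidate $d$, and $a_h+1\le\ceil{q(P_h)}$. Any elected candidate $c$ of
$P_\ell$ now gives a JUQ violation with $d$ and $N'=P_h$.
\end{proof}

\subsection{The Characterization}

We begin with sufficiency. The idea is to vacate the disputed seat and to ask
which of the two candidates fills it better.

\begin{theorem}[\citealp{BLMNP26}]\label{thm:juq}
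Every winner of Adams-AV satisfies JUQ. Hence, so does every rule that refines
Adams-AV.
\end{theorem}

\begin{proof}
Let $W$ have size $k$ and violate JUQ through $c$, $d$, and $N'$. Put
$T=W\setminus\{c\}$ and $u_i=|A_i\cap T|$. Both left-hand sides in
Definition~\ref{def:juq} equal $u_i+1$. As $u_i$ is an integer, we get
\[
  u_i\ge q_c>0\quad\text{for }i\in N(c),
  \qquad\text{and}\qquad
  u_i<q(N')\quad\text{for }i\in N'.
\]
In particular, adding $c$ to $T$ covers no new voter. If adding $d$ does, then
$T\cup\{d\}$ beats $W$ in the first stage. Otherwise, the two committees tie in
the first stage, and $u_i\ge1$ for all supporters of $c$ or $d$. Adding
$x\in\{c,d\}$ to $T$ then raises the $\wA$-score by $\sum_{i\in N(x)}1/u_i$, and
\[
  \sum_{i\in N(c)}\frac1{u_i}
  \;\le\;\frac{|N(c)|}{q_c}
  \;=\;\frac nk
  \;=\;\frac{|N'|}{q(N')}
  \;<\;\sum_{i\in N'}\frac1{u_i}
  \;\le\;\sum_{i\in N(d)}\frac1{u_i}.
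\]
In both cases $T\cup\{d\}$ has a larger score vector than $W$, so $W$ does not
win.
\end{proof}

We now turn to the main statement.

\begin{theorem}[\citealp{BLMNP26}]\label{thm:char}
For a composite Thiele rule $F_{\bw}$, the following are equivalent:
\begin{enumerate}
\item[(i)] $F_{\bw}$ refines Adams-AV;
\item[(ii)] $F_{\bw}$ satisfies JUQ;
\item[(iii)] $F_{\bw}$ satisfies apportionment upper quota.
\end{enumerate}
\end{theorem}

All that we need from (iii) is contained in one inequality.

\begin{lemma}\label{lem:key}
If $F_{\bw}$ satisfies apportionment upper quota, then for all integers
$r\ge0$ and $s,g\ge1$,
\begin{equation}\label{eq:key}
  \Bigl(r+\frac1g\Bigr)\,\bw(r+1)\;\succ\;s\,\bw(s+1).
\end{equation}
\end{lemma}

\begin{proof}
Take one party $P_0$ with $gs$ voters, $g$ further parties with $gr+1$ voters
each, and $k=s+gr+1$ seats. Then $n=gk$, so $q(P_0)=s$. Among the winning
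committees, choose one that gives $P_0$ the most seats. By upper quota,
$a_0\le s<k$. The other $g$ parties thus share at least $gr+1$ seats, so one of
them, say $P_\ell$, has $a_\ell\ge r+1$.

Move one seat from $P_\ell$ to $P_0$. By our choice, the new committee does not
win, so the loss in the score vector is strictly larger than the gain. This is
the middle inequality in
\[
  (gr+1)\,\bw(r+1)\;\succeq\;(gr+1)\,\bw(a_\ell)
  \;\succ\;gs\,\bw(a_0+1)\;\succeq\;gs\,\bw(s+1),
\]
and the outer two hold because weights are non-increasing. Dividing by $g$
gives~\eqref{eq:key}.
\end{proof}

It remains to read off the weights.

\begin{proof}[Proof of Theorem~\ref{thm:char}]
Theorem~\ref{thm:juq} shows that (i) implies (ii), and
Proposition~\ref{prop:app} shows that (ii) implies (iii). Assume (iii).

For $r=0$ and $s=1$, the first coordinate of~\eqref{eq:key} gives
$1/g\ge w_1(2)$ for all $g$, so $w_1(2)=0$. For $r=s=g=1$, we get
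$2\bw(2)\succ\bw(2)$, so $\bw(2)$ is not the zero vector. Let $j$ be the first
index with $\lambda:=w_j(2)>0$. Then $j\ge2$ and $w_1=\dots=w_{j-1}=\wCC$.

Now let $r,s\ge1$. Both sides of~\eqref{eq:key} vanish before coordinate $j$, so
$(r+1/g)\,w_j(r+1)\ge s\,w_j(s+1)$. Letting $g\to\infty$ yields
\[
  r\,w_j(r+1)\;\ge\;s\,w_j(s+1).
\]
Exchanging $r$ and $s$ shows that equality holds. With $r=1$, this gives
$w_j(s+1)=\lambda/s$ for all $s\ge1$. In other words,
\[
  w_j=\lambda\,\wA+(1-\lambda)\,\wCC .
\]
The first $j-1$ stages keep exactly the committees of maximum $\wCC$-score.
This score is constant on them and $\lambda>0$, so stage $j$ keeps exactly the
winners of Adams-AV. Later stages can only discard committees, which proves (i).
\end{proof}

\subsection{The Role of Many Parties}

The proof is complete; we close with two comments on the instances behind it.
First, whenever~\eqref{eq:key} fails for a rule, the corresponding instance is
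an explicit counterexample to upper quota.

\begin{example}
Let the first stage be $\wCC$ and the second be PAV, with weights
$(1,\frac12,\frac13,\dots)$. Inequality~\eqref{eq:key} fails for
$(r,s,g)=(1,2,4)$, since $\frac58<\frac23$. The corresponding instance has
party sizes $(8,5,5,5,5)$ and $k=7$. The first stage requires a seat for each
party. Both remaining seats go to the largest party, because
$\frac82>\frac83>\frac52$. This party has quota $2$ and receives three seats.
\end{example}

Second, \citet{BLMNP26} characterize Sainte-Lagu\"e Approval Voting through
instances with just two parties, and one may hope to shorten our proof in the
same way. However, no bounded number of parties suffices for
Theorem~\ref{thm:char}. This follows from a standard type of estimate for linear
divisor methods (see \citealp{Jans14}, for a study of their deviation from
quota).

\begin{observation}
For each integer $t\ge1$, the simple Thiele rule with $w(s)=1/(t(s-1)+1)$
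satisfies apportionment upper quota in all instances with at most $t$ parties.
\end{observation}

\begin{proof}
Suppose that a winner has $a_1>\ceil{q(P_1)}$, so that $a_1\ge q(P_1)+1$.
Moving a seat from $P_1$ to another party $P_\ell$ does not raise the score.
Hence
\[
  \frac{q(P_\ell)}{a_\ell+1/t}\le\frac{q(P_1)}{a_1-1+1/t}<1,
\]
and so $a_\ell>q(P_\ell)-1/t$. Summing over all parties gives
$k\ge k+1-(t-1)/t>k$, a contradiction.
\end{proof}

These rules have $w(2)>0$, so they fail~\eqref{eq:key} for $r=0$, $s=1$, and
large $g$. In particular, none of them refines Adams-AV.

\section{Conclusion and Research Directions}

We have reproved the characterization of Adams-AV by \citet{BLMNP26} in its
full generality, including ties, zero weights, and infinitely many stages. Each
direction rests on the transfer of a single seat. The proof also shows that
less than upper quota is needed. Lemma~\ref{lem:key} applies the axiom only to
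$P_0$, whose quota is an integer. Theorem~\ref{thm:char} therefore remains true
if (iii) is required only for parties with an integer quota.

Two questions are left untouched. The proof of Theorem~\ref{thm:juq} shows that
repairing a JUQ violation always raises the score vector, but, like the
original proof, it gives no polynomial bound on the number of repairs. Moreover,
Lemma~\ref{lem:key} uses that weights are non-increasing. This is part of the
definition of composite Thiele rules, and it would be interesting to know how
far it can be relaxed.

\end{document}
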